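\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\term}[1]{\textbf{#1}}
\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introprop}[introtheorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{ques}[lemma]{Question}
\newtheorem*{introremark}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\OO}{\mathcal O}
\newcommand{\U}{\mathrm T^1}
\newcommand{\Ho}{\mathrm H}
\newcommand{\eps}{\varepsilon}
\newcommand{\xx}{\mathbf x_\gamma}
\newcommand{\BB}{B^*_{\mathbf x_\gamma}}
\newcommand{\Len}{\operatorname{Len}_\gamma}
\newcommand{\hM}{\widehat M}

\title[Angular forms and Birkhoff sections]{Angular forms and the classification\\ of Birkhoff sections for geodesic flows}
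\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cossarini and Dehornoy classified the negative Birkhoff sections for the geodesic flow of a hyperbolic surface that are bounded by the symmetric lift of a filling geodesic multicurve. These correspond to the integer points of a given parity inside the dual unit ball of the intersection norm. We give a short, self-contained proof. One explicit closed 1-form counts the crossings of a geodesic with the multicurve. Up to isotopy, every section is obtained by adding to it a form coming from the surface and averaging along the flow. The argument allows multiple points of any order and also applies to orbifolds.
\end{abstract}

\maketitle

\section*{Introduction}

This note is about the surfaces of section of geodesic flows. Its purpose is to derive their classification, for a given symmetric boundary, from an elementary computation with a closed 1-form.

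Let $\Sigma$ be a closed, connected, oriented hyperbolic surface. We write $p:M=\U\Sigma\to\Sigma$ for its unit tangent bundle, oriented by the base followed by the fiber, and $X$ for the generator of the geodesic flow $(\varphi^t)_{t\in\RR}$. An \term{embedded Birkhoff section} is a compact oriented surface $S$, smoothly embedded in $M$, such that $X$ is tangent to $\partial S$ and positively transverse to $S\setminus\partial S$, and such that $\varphi^{[0,T]}(S)=M$ for some $T>0$.

Let $\gamma$ be a finite collection of closed geodesics, each traversed once. It \term{fills} if every loop disjoint from it is contractible. The unit vectors tangent to $\gamma$ form a link $L\subset M$, the \term{symmetric lift} of $\gamma$, which we orient by the flow. The following is the main theorem of \cite{CD}.

\begin{introtheorem}[Cossarini--Dehornoy]\label{T:Main}
If $\gamma$ fills $\Sigma$, there is a bijection $S\mapsto h_S$ between
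\begin{itemize}
\item[-] the isotopy classes of embedded Birkhoff sections with oriented boundary $-L$,
\item[-] the classes in $\Ho^1(\Sigma;\ZZ)$ that are congruent to $[\gamma]_2$ modulo $2$ and lie in the interior of the dual unit ball $\BB$ of the intersection norm.
\end{itemize}
\end{introtheorem}

Isotopies fix the boundary. We will see that two sections with the same class $h_S$ are in fact isotopic through Birkhoff sections, and that their interiors are isotopic along the flow.

We first recall the notation used in the statement and present the two propositions on which the proof rests. We then compare the argument with earlier work.

\subsection*{Intersection norms and long segments.}
A piecewise smooth path $\alpha$ in $\Sigma$ is \term{generic} if it is transverse to $\gamma$ and has no endpoint or corner on $\gamma$. We denote by $\Len(\alpha)$ its number of crossings with $\gamma$, counting one for each branch at a multiple point. On loops, the parity of $\Len$ defines a class $[\gamma]_2\in\Ho^1(\Sigma;\ZZ/2\ZZ)$. The \term{intersection norm} $\xx(a)$ of $a\in\Ho_1(\Sigma;\ZZ)$ is the least total number of crossings of a family of generic loops representing~$a$. Its \term{dual unit ball} $\BB$ is the set of $h\in\Ho^1(\Sigma;\RR)$ with $h\le\xx$. Since loops can be reversed, this reads
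\begin{equation}\label{E:Ball}
h\in\BB\iff \Len(\alpha)+h(\alpha)\ge0\ \text{ for every generic loop }\alpha .
\end{equation}

A \term{segment} is a geodesic path $c$ whose endpoints are not on $\gamma$. It is generic, and its unit tangent vectors form an orbit arc $\vec c$ in $M\setminus L$. We write $|c|$ for its hyperbolic length, and $O(1)$ for any quantity bounded independently of $c$.

\begin{introprop}\label{P:Growth}
Assume that $\gamma$ fills, and let $\lambda$ be a closed 1-form on $\Sigma$. The class $[\lambda]$ is interior to $\BB$ if and only if there are $\eps,C>0$ such that
\begin{equation}\label{E:Growth}
\Len(c)+\int_c\lambda\ \ge\ \eps|c|-C\qquad\text{for every segment }c .
\end{equation}
\end{introprop}

\subsection*{A closed form that counts crossings.}
Let $\hM$ be the \term{blow-up} of $M$ along $L$. This is the compact manifold with interior $M\setminus L$ obtained by taking polar coordinates around $L$. Each point of $L$ is replaced by a circle, called a \term{meridian}; see Section~\ref{S:Blowup} for its orientation. We keep the notation $p$, $X$, $\varphi^t$ on $\hM$.

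\begin{introprop}\label{P:Form}
There is a smooth closed 1-form $\Omega$ on $\hM$ such that
\begin{itemize}
\item[(a)] $\Omega$ is positive along every meridian, with integral $2$;
\item[(b)] for every loop $\beta$ in $\hM$, $\int_\beta\Omega$ is an integer congruent to $[\gamma]_2(p\circ\beta)$ modulo $2$;
\item[(c)] for every segment $c$, one has $\int_{\vec c}\,\Omega=\Len(c)+O(1)$.
\end{itemize}
\end{introprop}

These two statements explain Theorem~\ref{T:Main}. Consider the form $\frac12(\Omega+p^*\lambda)$. The parity condition on $[\lambda]$ says that its periods are integers. The interiority condition says that its integral along orbits grows linearly. When both hold, its average over a long time is the differential of a map $\hM\to\RR/\ZZ$ that increases along the flow, and a level set of this map is the desired section.

\subsection*{The original proof, divides, and asymptotic cycles.}
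The proof in \cite{CD} is the only earlier one that we know of. It represents the lattice points by Eulerian coorientations of $\gamma$, using eikonal functions, and builds a surface from each coorientation by gluing and desingularizing rectangles, after Birkhoff and Brunella \cite{Bi,Br}. It decides which classes contain sections with the criterion of Schwartzman, Fuller, Fried and Hryniewicz \cite{Sc,Fu,Fr,Hr}. This step uses Markov partitions to pass from invariant measures to periodic orbits, and needs a separate study of the self-linking of the boundary. Marty \cite{Ma} describes the same sections by acyclic coorientations and computes their first-return maps, relying on \cite{CD} for the classification.

None of these results is used here. The estimate \eqref{E:Growth} is uniform over all segments, so it needs no ergodic theory, and it reaches the boundary of $\hM$ by continuity. The form $\Omega$ is a sum with one term for each lift of a geodesic of $\gamma$, so multiple points need no attention. Apart from basic differential topology, we only use that the fiber of $\U\Sigma$ is torsion in homology.

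Several ideas are borrowed. The class of $\frac12\Omega$ is dual to the class $\sigma_\pm$ of \cite[Section~3.5]{CD}; taking it as an origin, and pairing it with geodesics to recover $\Len$, are ideas of Cossarini and Dehornoy. The terms of $\Omega$ are modelled on the complexification $g+i\,dg$ of a function defining a divide, due to A'Campo and Ishikawa \cite{AC,Is}. When $[\gamma]_2=0$, Dehornoy and Ozbagci \cite{DO} identified the open book given by that complexification with Birkhoff's, which is the case $h_S=0$. Averaging a circle-valued map along a flow is a classical device in the theory of cross sections \cite{Sc,Fu}. For the passage to the blow-up see \cite{Fr,Hr}, and see \cite{LS} for a recent use of averaging to build open books. That homologous cross sections are isotopic is also classical \cite[Section~3]{Th}; we give a proof that controls the boundary.

\begin{introremark}
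The description of the lattice points by Eulerian coorientations is a separate theorem of \cite{CD}, which we neither use nor reprove. Our bijection is nevertheless the same as theirs, see Remark~\ref{R:Same}.
\end{introremark}

\subsection*{The case of orbifolds.}
Cossarini and Dehornoy extend their theorem to orbifolds, and the present proof does too. The definitions are given in Section~\ref{S:Orbifolds}.

\begin{introtheorem}\label{T:Orbifolds}
Let $\gamma$ be a finite collection of closed geodesics on a closed oriented hyperbolic 2-orbifold. If $\gamma$ fills, the conclusion of Theorem~\ref{T:Main} holds. Otherwise $-L$ bounds no embedded Birkhoff section.
\end{introtheorem}

\section{Long segments and proof of Proposition~\ref{P:Growth}}

Write $\Sigma=\HH/\Gamma$. We call \term{lines} the lifts to $\HH$ of the geodesics of $\gamma$, and \term{regions} the components of the complement of their union. The lines form a locally finite, $\Gamma$-invariant family, so a ball of given radius meets a bounded number of them. We need two observations.

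First, a segment minimizes $\Len$ among the generic paths homotopic to it with fixed endpoints. Indeed its lift crosses once each line that separates its endpoints, and crosses no other line.

Second, if $\gamma$ fills, the diameters of the regions are bounded by some $D>0$. Indeed a compact fundamental domain meets a finite number $N$ of regions. Regions have trivial stabilizers, so each of them meets at most $N$ translates of this domain. It follows that every segment satisfies $\Len(c)\ge |c|/D-1$.

\begin{proof}[Proof of Proposition~\ref{P:Growth}]
Suppose that $[\lambda]$ is interior to $\BB$, so that $(1+\delta)[\lambda]\in\BB$ for some $\delta>0$. Close up a segment $c$ by a segment of length at most the diameter of $\Sigma$. This changes $\Len(c)$ and $\int_c\lambda$ by bounded amounts, so \eqref{E:Ball} gives $\Len(c)+(1+\delta)\int_c\lambda\ge -C_0$ for some constant $C_0$. Hence
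\[
(1+\delta)\Big(\Len(c)+\int_c\lambda\Big)\ \ge\ \delta\Len(c)-C_0\ \ge\ \frac\delta D\,|c|-\delta-C_0 .
\]

Conversely, suppose that \eqref{E:Growth} holds. Every class $h'$ close enough to $[\lambda]$ contains a form $\lambda'$ with $|\lambda'-\lambda|\le\eps$ everywhere, and then $\Len(c)+\int_c\lambda'\ge-C$ for every segment $c$. Given a generic loop $\alpha$, take for $c$ the segment homotopic to $\alpha^n$ with fixed endpoints. By the first observation, $n\big(\Len(\alpha)+h'(\alpha)\big)\ge-C$. Letting $n\to\infty$ and using \eqref{E:Ball}, we get $h'\in\BB$.
\end{proof}

\section{Angular forms and proof of Proposition~\ref{P:Form}}

In this section $\gamma$ need not fill. We fix a smooth, odd, non-decreasing function $\rho:\RR\to[-1,1]$ with $\rho(u)=u$ near $0$ and $\rho(u)=1$ for $u\ge1$.

\subsection{The blow-up and its meridians}\label{S:Blowup}
Along an oriented line, take positively oriented Fermi coordinates $(x,u)$, where $x$ is arclength on the line and $u$ is the signed distance to it. Let $\psi$ be the angle from $\partial_x$ to a unit vector. Then $(x,u,\psi)$ are positive coordinates around the corresponding component $\{u=\psi=0\}$ of $L$, and $Xu=\sin\psi$. The blow-up $\hM$ has coordinates $(x,r,\theta)$ with $r\ge0$, where
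\[
\psi+iu=re^{i\theta}.
\]
The meridians are the circles $\{x=\text{const},\ r=0\}$, which we orient by $\theta$.

The half-plane $\{u=0,\ \psi\ge0\}$, cooriented by $\partial_u$, is oriented by $(\partial_\psi,\partial_x)$, so its boundary is oriented by $-\partial_x$. Thus a cooriented surface bounded by $L$ has oriented boundary $-L$ exactly when the meridians cross it positively.

A smooth function vanishing on $L$ is $r$ times a smooth function of $(x,r,\theta)$. Consequently a local diffeomorphism preserving $L$ lifts smoothly to $\hM$, and acts on meridians by its normal derivative. In particular the flow lifts to a smooth flow that sends oriented meridians to oriented meridians.

\subsection{The form}
For a line $\ell$, let $u_\ell$ be the signed distance to $\ell$, for either choice of sign. On $\U\HH$ we set
\[
g_\ell=\rho(u_\ell\circ p)\qquad\text{and}\qquad z_\ell=Xg_\ell+i\,g_\ell .
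\]
The function $z_\ell$ vanishes exactly at the vectors tangent to $\ell$. The form $d\arg z_\ell$ does not depend on the choice of sign. It vanishes where $|u_\ell|>1$, since $z_\ell=\pm i$ there. The sum over all lines
\[
\Omega=\frac1\pi\sum_\ell d\arg z_\ell
\]
is therefore locally finite and $\Gamma$-invariant, and defines a closed 1-form on $M\setminus L$.

\begin{proof}[Proof of Proposition~\ref{P:Form}]
Near a vector tangent to $\ell$ we have $z_\ell=\sin\psi+iu$, up to sign. So $z_\ell/r$ is smooth on the blow-up, and equals $e^{i\theta}$ for $r=0$. Hence $d\arg z_\ell$ extends smoothly and restricts to $d\theta$ on the meridian. The other terms of $\Omega$ are smooth near this vector before blowing up, so they vanish along the meridian. Thus $\Omega$ extends to $\hM$ and satisfies~(a).

Away from $p^{-1}(\ell)$ we have
\[
\frac1\pi\,d\arg z_\ell=db_\ell,\qquad\text{where}\quad b_\ell=-\frac1\pi\arctan\frac{Xg_\ell}{g_\ell}.
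\]
The function $b_\ell$ does not depend on the choice of sign, is bounded by $\frac12$, and vanishes where $|u_\ell|>1$. So $b=\sum_\ell b_\ell$ descends to a bounded primitive of $\Omega$ on $M\setminus p^{-1}(\gamma)$.

Let $\beta$ be a path in $M\setminus L$ from $v$ to $v'$, with $p\circ\beta$ generic, and lift it to $\U\HH$. When its projection crosses a line $\ell$, the function $g_\ell$ changes sign while $Xg_\ell\ne0$. So $b_\ell$ jumps by $-1$ if the vector $\beta(t)$ and the velocity of $p\circ\beta$ point to the same side of $\ell$, and by $+1$ otherwise. Therefore
\begin{equation}\label{E:Jumps}
\int_\beta\Omega=b(v')-b(v)+\sum_{\text{crossings}}\pm1,
\end{equation}
with the sign $+$ when the vector and the velocity point to the same side. Every loop in $\hM$ is homotopic to a loop to which \eqref{E:Jumps} applies, which gives~(b). For $\beta=\vec c$ all signs are $+$, which gives~(c).
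\end{proof}

\section{Sections with symmetric boundary and proof of Theorem~\ref{T:Main}}

We now assume that $\gamma$ fills. In~\ref{S:Equations} we describe surfaces as level sets, and in~\ref{S:Class} we define the class $h_S$ and find its possible values. Existence and uniqueness are proved in~\ref{S:Existence} and~\ref{S:Uniqueness}.

\subsection{Surfaces and their equations}\label{S:Equations}

\begin{defi}
A \term{spanning surface} is a compact oriented surface embedded in $M$ with oriented boundary $-L$. It is \term{transverse} if its interior is positively transverse to $X$.

An \term{equation} is a smooth map $f:\hM\to\RR/\ZZ$ whose restriction to each meridian is non-decreasing of degree one, and such that $0$ is a regular value of $f$ and of these restrictions. We denote by $S_f$ the image in $M$ of $f^{-1}(0)$, cooriented by $df$.
\end{defi}

\begin{lemma}\label{L:Equations}
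The spanning surfaces are exactly the surfaces $S_f$. A smooth family of equations $f_s$ yields an isotopy of the surfaces $S_{f_s}$ that fixes $L$.
\end{lemma}

\begin{proof}
An equation $f$ vanishes once on each meridian, and does so transversally. Near $\partial\hM$ its zero set is thus a graph $\theta=a(x,r)$. The map $(x,r)\mapsto(x,re^{ia(x,r)})$ is an embedding up to $r=0$. So $S_f$ is an embedded surface, and its oriented boundary is $-L$ by Section~\ref{S:Blowup}.

Conversely, a spanning surface $S$ is a half-plane in suitable charts along $L$. So the closure $\widehat S$ of its interior in $\hM$ is a surface that each meridian crosses once, transversally and positively. Take a tubular neighborhood $\widehat S\times[-2,2]$, thin enough for its last coordinate $y$ to increase along the meridians. The map $\frac12\rho(y)$, extended by $\frac12\in\RR/\ZZ$, is an equation of $S$.

Given a family $f_s$, choose vector fields $Y_s$ on $\hM$, smooth in $s$ and tangent to the meridians, with $df_s(Y_s)=-\partial_sf_s$ on $f_s^{-1}(0)$. They exist locally by the regularity assumptions, hence globally by a partition of unity. Their flow preserves each meridian and carries $f_0^{-1}(0)$ to $f_s^{-1}(0)$.
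\end{proof}

\subsection{The class of a spanning surface}\label{S:Class}
The map $\Ho_1(\hM;\RR)\to\Ho_1(M;\RR)$ is onto, and its kernel is spanned by the meridians. The map $\Ho_1(M;\RR)\to\Ho_1(\Sigma;\RR)$ is an isomorphism, because $\chi(\Sigma)\neq0$ makes the fiber a torsion class. If $f$ is an equation of $S$, the form $2\,df-\Omega$ has integral zero on the meridians, by Proposition~\ref{P:Form}(a). Hence there is a unique $h_S\in\Ho^1(\Sigma;\RR)$, the \term{class} of $S$, such that
\begin{equation}\label{E:Class}
2[df]=[\Omega]+p^*h_S .
\end{equation}
The periods of $df$ are the intersection numbers of $S$ with the loops in $M\setminus L$. So $h_S$ depends only on $S$, and is invariant under isotopy.

Every loop in $\Sigma$ is homotopic to the projection of a loop in $\hM$. By Proposition~\ref{P:Form}(b), for $h\in\Ho^1(\Sigma;\RR)$ we therefore have
\begin{equation}\label{E:Parity}
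[\Omega]+p^*h\text{ has periods in }2\ZZ\iff h\text{ is integral and }h\equiv[\gamma]_2 \pmod 2 .
\end{equation}
In particular $h_S$ always satisfies the parity condition of Theorem~\ref{T:Main}.

\begin{lemma}\label{L:Birkhoff}
A transverse spanning surface $S$ is a Birkhoff section if and only if $h_S$ is interior to $\BB$.
\end{lemma}

\begin{proof}
Let $f$ be an equation of $S$ and $\lambda$ a form in the class $h_S$. For a segment $c$, let $n(c)$ be the number of times $\vec c$ meets $S$. Along $\vec c$, a real lift of $f$ crosses the integers only upwards, so $|n(c)-\int_{\vec c}\,df|\le1$. Exact forms on the compact manifold $\hM$ have bounded integrals. So \eqref{E:Class} and Proposition~\ref{P:Form}(c) give
\begin{equation}\label{E:Count}
2\,n(c)=\Len(c)+\int_c\lambda+O(1).
\end{equation}
If $\varphi^{[0,T]}(S)=M$, then $n(c)\ge |c|/(2T)-1$, and \eqref{E:Growth} holds. Conversely, if \eqref{E:Growth} holds, there is $T$ such that $n(c)\ge1$ for all segments of length $T$. The final vectors of these segments are dense in $M$ and lie in the compact set $\varphi^{[0,T]}(S)$, which is therefore all of $M$. We conclude by Proposition~\ref{P:Growth}.
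\end{proof}

\subsection{Existence by averaging}\label{S:Existence}
In the next two lemmas we fix an integral class $h$ that is congruent to $[\gamma]_2$ and interior to $\BB$.

\begin{lemma}[Averaging]\label{L:Existence}
There is an equation $\Theta$ such that $d\Theta$ is positive along the meridians, $X\Theta>0$ on all of $\hM$, and $S_\Theta$ is a Birkhoff section of class $h$.
\end{lemma}

\begin{proof}
Choose a form $\lambda$ in the class $h$ and set $\omega=\frac12(\Omega+p^*\lambda)$. This closed form has integer periods by \eqref{E:Parity}, and it is positive along the meridians, with integral $1$. The flow preserves periods and oriented meridians, so for every $T>0$ the same holds for
\[
\omega_T=\frac1T\int_0^T(\varphi^t)^*\omega\;dt .
\]
The value of $T\,\omega_T(X)$ at a point is the integral of $\omega$ over the orbit arc of length $T$ starting there. By Propositions~\ref{P:Growth} and~\ref{P:Form}(c), we can choose $T$ so that $\int_{\vec c}\,\omega\ge1$ for all segments $c$ of length~$T$. Their initial vectors are dense in $\hM$, so $\omega_T(X)\ge1/T$ everywhere, including on the boundary.

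Write $\omega_T=d\Theta$ with $\Theta:\hM\to\RR/\ZZ$. Then $\Theta$ is an equation, and $S_\Theta$ is transverse and of class $h$. It is a Birkhoff section by Lemma~\ref{L:Birkhoff}.
\end{proof}

\subsection{Uniqueness by interpolation}\label{S:Uniqueness}
We now join the equation $f$ of an arbitrary section to~$\Theta$. As $Xf$ may be negative off the zero set of $f$, we interpolate with a variable weight.

\begin{lemma}[Interpolation]\label{L:Uniqueness}
Every Birkhoff section $S$ with boundary $-L$ and class $h$ is isotopic to $S_\Theta$ through Birkhoff sections.
\end{lemma}

\begin{proof}
Let $f$ be an equation of $S$. By \eqref{E:Class}, we have $\Theta=f+k$ for a smooth function $k:\hM\to\RR$. Write $\|f\|$ for the distance from $f$ to $0$ in $\RR/\ZZ$. On $f^{-1}(0)$ we have $Xf\ge0$, and $f$ is the transverse coordinate of a tubular neighborhood of this surface. By compactness there are thus $K,m>0$ with
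\[
Xf\ge-K\|f\|\qquad\text{and}\qquad X\Theta\ge m\qquad\text{on }\hM .
\]
Fix $A>K/m$ and a smooth function $\mu:[0,\infty)\to[0,1]$ with $\mu(0)=0$ and $\mu(w)\ge\min(Aw,1)$. Let $(\Psi^t)_{t\in\RR}$ be the flow of $\dot w=\mu(w)$ on $[0,\infty)$. For $s\ge0$ and $v\in\hM$, set
\[
w_s(v)=\Psi^{k(v)}(s)\qquad\text{and}\qquad f_s=f+w_s .
\]
We have $f_0=f$. For large $s$ we have $w_s=s+k$, so $f_s=\Theta$ when $s$ is a large integer.

Let $s>0$. Then $w_s>0$ and $dw_s=\mu(w_s)\,dk$, so that
\[
df_s=\big(1-\mu(w_s)\big)\,df+\mu(w_s)\,d\Theta .
\]
This form is positive along the meridians. Consider a zero of $f_s$; there we have $\|f\|\le w_s$. If $\mu(w_s)=1$ at this point, then $Xf_s\ge m>0$. Otherwise $\mu(w_s)\ge Aw_s$, and $Xf_s\ge(Am-K)\,w_s>0$.

So every $f_s$ is an equation of a transverse surface of class $h$. These surfaces form an isotopy by Lemma~\ref{L:Equations}, and they are Birkhoff sections by Lemma~\ref{L:Birkhoff}.
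\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
The class $h_S$ of a Birkhoff section bounded by $-L$ is an isotopy invariant. It is integral and congruent to $[\gamma]_2$ by \eqref{E:Class} and \eqref{E:Parity}, and it is interior to $\BB$ by Lemma~\ref{L:Birkhoff}. Every such class occurs by Lemma~\ref{L:Existence}, and determines the section up to isotopy by Lemma~\ref{L:Uniqueness}.
\end{proof}

\begin{remark}
On the interiors, the isotopy of Lemma~\ref{L:Uniqueness} can be performed along the flow. For $v\in S\setminus L$, let $F(s,t)$ be the real lift of $f_s(\varphi^t(v))$ with $F(0,0)=0$. Since $f_s-\Theta=w_s-k$ is bounded on $\hM$, the function $F(s,\cdot)$ goes from $-\infty$ to $+\infty$. Its derivative is positive at each zero, so it has a single zero $\tau_s(v)$, which is smooth in $(s,v)$. The map $v\mapsto\varphi^{\tau_s(v)}(v)$ is a diffeomorphism from $S\setminus L$ to $S_{f_s}\setminus L$, whose inverse is obtained by exchanging the roles of $0$ and~$s$.
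\end{remark}

\begin{remark}\label{R:Same}
In \cite{CD}, an Eulerian coorientation $\eta$ of the edges of $\gamma$ defines a class $[\eta]$, which counts crossings with signs, and a transverse surface $S$. Away from the double points, $S$ consists of the vectors based on $\gamma$ that point to the positive side. Take a loop $\beta$ in $M\setminus L$ whose projection is generic and stays away from the double points. At a crossing, let $\sigma$ and $\sigma'$ be the signs that $\eta$ gives to the velocity and to the vector. This crossing contributes $\sigma\sigma'$ to \eqref{E:Jumps}, $\sigma$ to $[\eta](p\circ\beta)$, and $\frac12\sigma(1+\sigma')$ to the intersection number of $\beta$ with $S$. Hence $h_S=[\eta]$, and the two bijections agree.
\end{remark}

\section{Extension to hyperbolic 2-orbifolds}\label{S:Orbifolds}

We now let $\OO=\HH/\Gamma$, where the cocompact Fuchsian group $\Gamma$ may have torsion. The quotient $M=\U\HH/\Gamma$ is still a closed 3-manifold, and $L$ is a link in it.

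All the definitions are read in $\HH$. Forms on $\OO$ are $\Gamma$-invariant forms, a loop is a path from a point $q$ to $g\cdot q$ for a specified $g\in\Gamma$, and $\Len$ counts crossings with lines. With integer or real coefficients, $\Ho^1(\OO)$ consists of the homomorphisms defined on $\Gamma$, and coincides with the first cohomology of the underlying surface $\Sigma_\OO$. The ball $\BB$ is given by \eqref{E:Ball}, and $[\gamma]_2:\Gamma\to\ZZ/2\ZZ$ is the parity of $\Len$. When $\gamma$ avoids the cone points, these are the ball and the class of $\gamma$ seen as a multicurve on $\Sigma_\OO$. Finally, $\gamma$ \term{fills} if the regions are bounded. They are finite in number modulo $\Gamma$, so the bound is then uniform.

\begin{proof}[Proof of Theorem~\ref{T:Orbifolds}]
The orbifold Euler characteristic is non-zero, so the regular fiber of $M$ is again torsion in homology. When $\gamma$ fills, the three previous sections therefore apply word for word.

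Conversely, suppose that $-L$ bounds a Birkhoff section. The proof of \eqref{E:Count} did not use that $\gamma$ fills, so \eqref{E:Growth} holds for some $\lambda$. Adding this inequality for a segment and for its reverse gives $\Len(c)\ge\eps|c|-C$. The regions are convex, so their diameters are at most $C/\eps$, and $\gamma$ fills.
\end{proof}

For example, suppose that $\Sigma_\OO$ is a sphere and that $\gamma$ fills and avoids the cone points. Then $\Ho^1(\OO;\RR)$ and $[\gamma]_2$ vanish, and $-L$ bounds exactly one Birkhoff section up to isotopy.

\section{Questions}

Cossarini and Dehornoy ask for a version of their theorem for links that are not symmetric. The proof above uses symmetry to construct $\Omega$: a single function $z_\ell$ accounts for both orientations of $\ell$ and is locally constant far from $\ell$, which makes the sum locally finite.

\begin{ques}
Given an arbitrary null-homologous collection of periodic orbits of the geodesic flow, is there an explicit closed 1-form on its complement, with integral $1$ on the meridians, whose integral along geodesic segments can be read on the surface up to a bounded error?
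\end{ques}

\end{document}
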